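\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\breve{\mathbb Z}_p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nrd}{\mathrm{nrd}}
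\newcommand{\Wr}{\mathrm{Wr}}

\begin{document}

\title[Automorphisms of Shimura curves modulo $p$]{On exceptional automorphisms of Shimura curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontogeorgis and Rotger proved that the Atkin-Lehner group has index at most $2$ in the automorphism group of a Shimura curve $X_0(D,N)$ of genus at least $2$. We study the automorphisms of the geometric fibres of its integral model. Given $\epsilon>0$, we prove for all but finitely many $(D,N)$ that the fibre at $p$ has only Atkin-Lehner automorphisms whenever $p\mid N$, and whenever $p\nmid DN$ and $p\le (DN)^{1-\epsilon}$. For any cocompact congruence group over any totally real field, we compute the automorphism group of the reduction at a good prime of norm $q$ as soon as the genus is at least $Cq^4$. It is an extension of a subgroup of inertia by the modular automorphisms. The inertia does occur, so the analogue of the Kontogeorgis-Rotger conjecture is false in every positive characteristic. The proofs rest on Ihara's theory of congruence relations and on counting points of complex multiplication.
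\end{abstract}

\maketitle

\section{The automorphism group of Shimura curves and of their reductions}

\subsection{Congruence groups and exceptional automorphisms}

Let $F$ be a totally real field with a real embedding $\tau$. Let $B$ be a quaternion division algebra over $F$ which is split at $\tau$ and at no other real place. For a maximal order $\cO\subset B$ and a non-zero ideal $\fn$ of $\cO_F$, let $\cO^1(\fn)\subset\PSL_2(\R)$ be the image of the elements of $1+\fn\cO$ of reduced norm $1$. In this article a {\em congruence group} is a discrete subgroup $\Gamma\subset \PSL_2(\R)$ containing some $\cO^1(\fn)$. The quotient $X_\Gamma=\Gamma\backslash\cH$ is compact. The elements of
$$B_\Gamma=\mathrm{Norm}_{\PSL_2(\R)}(\Gamma)/\Gamma$$
are its {\em modular} automorphisms, and all others are called {\em exceptional}. Kontogeorgis and Rotger conjectured that only finitely many $X_\Gamma$ have exceptional automorphisms \cite[Conjecture 1.1]{KR}.

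The main example has $F=\Q$. Throughout, $D>1$ is the discriminant of an indefinite rational quaternion algebra, $N$ is square-free and prime to $D$, and $r$ is the number of primes dividing $DN$. The units of norm $1$ in an Eichler order $\cO_N$ of level $N$ give a group $\Gamma_0(D,N)$ and a curve $X_0(D,N)$ over $\Q$. Its modular automorphisms form the Atkin-Lehner group $W_0(D,N)=\{\omega_m: m\mid DN\}\simeq(\Z/2\Z)^r$. The following results are known.

\begin{theorem}\label{known}
Assume that $X_0(D,N)$ has genus at least $2$.
\begin{enumerate}
\item[(i)] (Rotger \cite{Ro}) If $D=2p$ or $3p$, then $\Aut(X_0(D,1))=W_0(D,1)$.
\item[(ii)] (Kontogeorgis-Rotger \cite{KR}) $\Aut(X_0(D,N))\simeq(\Z/2\Z)^s$ with $s=r$ or $r+1$.
\item[(iii)] (Mercuri-Padurariu-Saia-Stirpe \cite{MPSS}) If $DN\le 10000$ and $X_0(D,N)/W_0(D,N)$ has genus at least $3$, then $s=r$, with at most $12$ exceptions.
\end{enumerate}
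\end{theorem}

For the parallel question on elliptic modular curves see the work of Dose, Lido and Mercuri \cite{DLM1,DLM2} and the references there.

The automorphism group of a curve of genus at least $2$ embeds in that of each of its stable reductions. It is therefore a stronger statement that a reduction has only modular automorphisms, and it can fail when the statement over $\C$ holds. A famous case is the action of the Mathieu group $M_{11}$ on $X(11)$ in characteristic $3$ \cite{Ad}; see \cite{BCG} for other curves of full level. This stronger question is the subject of the present article.

\subsection{Main results}

For a prime $p$, let $k=\overline{\F}_p$ and let $\Zp$ be the ring of Witt vectors of $k$. Let $M_0(D,N)$ be the usual model of $X_0(D,N)$ over $\Z$, and put $M_0(D,N)_p=M_0(D,N)\otimes k$. Automorphisms of curves over $k$ are $k$-linear, and no rationality is assumed.

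\begin{theorem}\label{main}
Let $\epsilon>0$. The following hold for all but finitely many pairs $(D,N)$.
\begin{enumerate}
\item[(i)] For every prime $p\nmid DN$ with $p\le (DN)^{1-\epsilon}$ and every subgroup $U\subseteq W_0(D,N)$,
$$\Aut(M_0(D,N)_p/U)=W_0(D,N)/U.$$
\item[(ii)] For every prime $p\nmid DN$, an automorphism of $M_0(D,N)_p$ which preserves the set of supersingular points lies in $W_0(D,N)$.
\item[(iii)] For every prime $p\mid N$, $\Aut(M_0(D,N)_p)=W_0(D,N)$.
\item[(iv)] If $\Gamma_0(D,N)$ has no elliptic elements, then for every prime $p\nmid DN$ the automorphism group of $M_0(D,N)$ over $\Zp/p^2$ is $W_0(D,N)$.
\end{enumerate}
\end{theorem}

The least prime not dividing $DN$ is $O(\log DN)$. Hence this one prime in $(i)$ already gives $s=r$ in Theorem \ref{known} $(ii)$ for all large $DN$, and likewise for all Atkin-Lehner quotients. Parts $(ii)$--$(iv)$ impose no bound on $p$.

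Over a general $F$ a new kind of automorphism appears. Say that a prime $\fp\mid p$ of $F$ is {\em good} for $\Gamma$ if $B$ splits at $\fp$ and $\Gamma\supseteq\cO^1(\fn)$ for some $\cO$ and some $\fn$ prime to $\fp$. Let $\fo$ be the ring of integers of the completed maximal unramified extension of $F_\fp$, and fix an embedding $\iota:\fo\to\C$ which agrees with $\tau$ on $\cO_F$. If $g(X_\Gamma)\ge2$, there is a unique smooth proper curve $\cX_\Gamma$ over $\fo$ with $\cX_\Gamma\otimes_\iota\C\simeq X_\Gamma$ (see Section \ref{CR}). Let $X_{\Gamma,\fp}$ be its special fibre.

Let $I_\fp$ be the group of automorphisms of $F$ which preserve $\fp$ and act trivially on $\cO_F/\fp$. Each $\sigma\in I_\fp$ extends uniquely to an automorphism of $\fo$ over $\Zp$. Put
$$I_\fp(\Gamma)=\{\sigma\in I_\fp:\ \cX_\Gamma\otimes_\sigma\fo\simeq\cX_\Gamma\}.$$

\begin{theorem}\label{general}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a congruence group and $\fp$ a good prime of norm $q$. If $g(X_\Gamma)\ge Cq^4$, there is an exact sequence
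$$1\longrightarrow B_\Gamma\longrightarrow\Aut(X_{\Gamma,\fp})\longrightarrow I_\fp(\Gamma)\longrightarrow1.$$
In particular, $\Aut(X_{\Gamma,\fp})=B_\Gamma$ if moreover $\fp$ is unramified over $\Q$.
\end{theorem}

The last term cannot be removed, even for torsion-free groups, for which $\Aut(X_\Gamma)=B_\Gamma$ holds by uniformization.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(i)] For every prime $p$ there are a field $F$, a prime $\fp$ of norm $p$, and torsion-free congruence groups $\Gamma$ over $F$ of arbitrarily large genus, for which $\fp$ is good and $[\Aut(X_{\Gamma,\fp}):B_\Gamma]=p$.
\item[(ii)] There are Hurwitz curves of arbitrarily large genus $g$ with a good reduction in characteristic $7$ which has exactly $252(g-1)$ automorphisms.
\end{enumerate}
\end{theorem}

We do not know whether the bound on $p$ in Theorem \ref{main} $(i)$ can be dropped, and we prove nothing about the fibres at $p\mid D$. Exceptional automorphisms do occur for $F=\Q$ in small genus: see subsection \ref{example}.

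\subsection{Overview of the article}

The Hecke correspondence at $\fp$ lifts the union of the graph of Frobenius and its transpose. The deformations of this union, and the differential attached to a deformation, were introduced by Ihara \cite{Ih1,Ih2,Ih3}, who also studied the uniqueness of liftings. In Section \ref{DEF} we show that the deformation ring has principal maximal ideal when there are fewer than $\frac76(q-1)(g-1)$ nodes, so that automorphisms lift. The argument uses Wronskians in the manner of St\"ohr and Voloch \cite{SV}. The number of nodes is controlled by the method of Drinfeld and Vl\u adu\c t \cite{DV}.

In Section \ref{CR} we apply this to Shimura curves and prove Theorems \ref{general} and \ref{counter}. The idea that an automorphism compatible with a Hecke correspondence must preserve the elliptic points is taken from \cite{DLM1}. That inertia acts by automorphisms on a good reduction is a principle of Serre and Tate \cite{ST}.

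Section \ref{CM} proves Theorem \ref{main}. The wider range of $p$ comes from counting points of complex multiplication.

\section{Deformations of the Frobenius correspondence}\label{DEF}

Let $q$ be a power of $p$. We write $\Omega$ and $\Theta$ for the cotangent and tangent sheaves of a curve.

\begin{definition}
A {\em Frobenius diagram} of degree $q$ consists of smooth projective connected curves $X,X'$ over $k$ of genus $g\ge2$, purely inseparable $k$-morphisms $f:X\to X'$ and $f':X'\to X$ of degree $q$, and a non-empty set $\Sigma$ of fixed points of $\varphi=f'f$. We put
$$n=|\Sigma|,\qquad \delta=n-(q-1)(g-1).$$
\end{definition}

Let $Z$ be the nodal curve obtained from $X\sqcup X'$ by identifying each $z\in\Sigma$ with $f(z)$. It maps to $X\times X'$ by $(1,f)$ and $(f',1)$. The two graphs are transversal, so this map is unramified, and it is a closed immersion when $\Sigma=\Fix(\varphi)$. The roles of $X$ and $X'$ are symmetric.

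A {\em deformation} over a complete noetherian local $\Zp$-algebra with residue field $k$ is a diagram $\cX\leftarrow\cZ\to\cX'$ of flat proper curves whose closed fibre is identified with $X\leftarrow Z\to X'$. The three curves are stable, so each has a universal deformation \cite{DM}. Completing the scheme of morphisms $\cZ\to\cX\times\cX'$ over the product of the three deformation spaces, we obtain a universal deformation ring $R$ for the diagram. Let $\fm$ be its maximal ideal and $V=\fm/\fm^2$.

\subsection{Deformations of first order}

Consider the universal deformation over $A=R/\fm^2$. The open subscheme of $\cZ$ supported on $X\setminus\Sigma$ maps isomorphically onto $\cX\setminus\Sigma$. The second projection thus gives a lifting $\tilde f:\cX\setminus\Sigma\to\cX'$ of $f$. In the same way we get a lifting $\tilde f'$ of $f'$ outside $f(\Sigma)$.

Let $x,y$ be \'etale coordinates on open subsets of $\cX,\cX'$, and let $\partial^{(i)}$ be the Hasse derivatives with respect to $x$. Since $f^*y$ is a $q$-th power, $\partial^{(i)}\tilde f^*y$ lies in $V\otimes\cO_X$ for $0<i<q$. Let $\rho_i^\lambda\in k(X)$ be its image under a linear form $\lambda:V\to k$. Then
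\begin{equation}\label{iter}
\partial^{(a)}\rho_i^\lambda=\binom{a+i}{a}\rho_{a+i}^\lambda\qquad(a+i<q).
\end{equation}
The series $\tilde f^*y(x+t)-\tilde f^*y(x)$ has square zero modulo $t^q$. By Taylor's formula, replacing $y$ by $y_1$ therefore multiplies every $\rho_i^\lambda$ by $f^*(dy_1/dy)$. Replacing $x$ by $x_1$ turns $\rho_i^\lambda$ into $(dx/dx_1)^i\rho_i^\lambda$ plus a combination of $\rho^\lambda_1,\dots,\rho^\lambda_{i-1}$ with coefficients independent of $\lambda$. In particular
$$\eta_\lambda=\rho_1^\lambda\,dx\otimes f^*\partial_y$$
is a well-defined section of $\Omega_X\otimes f^*\Theta_{X'}$ on $X\setminus\Sigma$. This is Ihara's differential. Define $\eta'_\lambda$ on $X'$ symmetrically.

At $z\in\Sigma$, take $x$ and $y$ to lift local parameters at $z$ and $f(z)$ with $f^*y=x^q$. Let $b(y)\in y^qA[[y]]$ lift the expansion of $f'^*x$. By flatness, the completed local ring of $\cZ$ at the node is
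\begin{equation}\label{node}
A[[x,y]]/\big((y-x^q)(x-b(y))-h(x,y)\big),\qquad h\in V\otimes k[[x,y]].
\end{equation}
Put $t_z=h(0,0)\in V$. Solving the equation on each branch gives
\begin{equation}\label{poles}
\tilde f^*y=x^q+\frac{h(x,x^q)}{x-b(x^q)}\in\frac{t_z}{x}+A[[x]],\qquad \tilde f'^*x\in\frac{t_z}{y}+A[[y]].
\end{equation}
Hence
\begin{equation}\label{rho}
\rho_i^\lambda\in(-1)^i\lambda(t_z)\,x^{-i-1}+k[[x]],
\end{equation}
and the same formula, with the same $t_z$, holds on $X'$. Thus $\eta_\lambda$ is a global section of the line bundle $\Omega_X\otimes f^*\Theta_{X'}(2\Sigma)$, which has degree $2\delta$.

\begin{lemma}\label{span}
If $\lambda\ne0$, then $\lambda(t_z)\ne0$ for some $z\in\Sigma$. In particular $\eta_\lambda\neq0$ and $\eta'_\lambda\ne0$.
\end{lemma}

{\bf Proof.} Let $\pi:Y\to Y'$ be a purely inseparable map of curves of genus $g$, and $L$ a line bundle on $Y'$ of degree at most $2-2g$. We first note that $\pi^*$ is injective on $H^1(Y',L)$. It is enough to treat $\deg\pi=p$. The kernel is then a quotient of $H^0(L\otimes(\pi_*\cO_Y/\cO_{Y'}))$. Differentiation embeds this space in $H^0(\pi^*L\otimes\Omega_Y)$, which vanishes because the degree is negative.

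Let $A_\lambda=A/\ker\lambda$. It has length $2$, so it is $k[\varepsilon]$ or $\Zp/p^2$. Suppose that all $\lambda(t_z)$ vanish. By (\ref{poles}), over $A_\lambda$ the maps $\tilde f$ and $\tilde f'$ extend to the whole curves.

Assume $A_\lambda=k[\varepsilon]$. Since $df=0$, the obstruction to lifting $f$ is, up to sign, the pull-back by $f$ of the Kodaira-Spencer class of $\cX'$. So this class is zero, and so is that of $\cX$. The liftings $\tilde f,\tilde f'$ are then constant, since $H^0(f^*\Theta_{X'})=H^0(f'^*\Theta_X)=0$. Now $\cZ$ is a deformation of the unramified map $Z\to X\times X'$, and is given by a section of its normal bundle. This section vanishes off the nodes, hence everywhere. Thus the deformation is trivial, which contradicts the surjectivity of $R\to k[\varepsilon]$.

Assume $A_\lambda=\Zp/p^2$. Write $f=f_2f_1$, where $f_2:X''\to X'$ has degree $p$, and lift $X''$ arbitrarily. Since $df_2=0$, the obstruction to lifting $f$ is the pull-back by $f_1$ of the obstruction to lifting $f_2$. So $f_2$ lifts, and this is impossible by a classical argument (cf.\ \cite{Ra}). Indeed, a lifting is locally $y=x^p+ps$. Its differential divided by $p$ is $(x^{p-1}+ds/dx)\,dx$, which is non-zero because $x^{p-1}$ is not a derivative. This gives a non-zero section of $\Omega_{X''}\otimes f_2^*\Theta_{X'}$, a bundle of negative degree. $\Box$

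\subsection{Rigidity}

\begin{theorem}\label{rigid}
If $n<\frac76(q-1)(g-1)$, then $\fm$ is principal.
\end{theorem}

{\bf Proof.} Suppose not. Let $E$ be a two-dimensional space of linear forms on $V$, with basis $\lambda,\mu$. By Lemma \ref{span}, the functions $\psi=\eta_\mu/\eta_\lambda$ on $X$ and $\psi'=\eta'_\mu/\eta'_\lambda$ on $X'$ are not constant. By symmetry we may assume $\deg\psi\le\deg\psi'$, so that $\psi\ne\psi'f$.

Let $\Sigma_0$ be the set of $z\in\Sigma$ for which $E$ does not kill $t_z$, and let $c=n-|\Sigma_0|$. The other $c$ points are base points of both pencils, so $\deg\psi$ and $\deg\psi'$ are at most $2\delta-c$. By (\ref{rho}),
\begin{equation}\label{agree}
\psi(z)=\mu(t_z)/\lambda(t_z)=\psi'(f(z))\in\mathbb P^1(k)\qquad(z\in\Sigma_0).
\end{equation}
When working at a given $z\in\Sigma_0$ we may change the basis so that $\mu(t_z)=0$. We call such a basis {\em adapted}.

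Put $\Wr_i=\rho_1^\lambda\rho_i^\mu-\rho_1^\mu\rho_i^\lambda$. Let $j$ be the least $i<q$ with $\Wr_i\ne0$, and let $j=q$ if there is none. Then $j\ge2$, and $j$ depends neither on the basis nor on the coordinates. We have
\begin{equation}\label{prop}
\rho_i^\mu=\psi\rho_i^\lambda\qquad(0<i<j).
\end{equation}

{\em Step 1: the ramification index of $\psi$ at each point of $\Sigma_0$ is at least $j$, and if $j>2$ then $j$ is a power of $p$.}

For $j=2$, use an adapted basis: $\rho_1^\mu$ is regular and $\rho_1^\lambda$ has a double pole.

Let $j>2$. Apply $\partial^{(a)}$ to (\ref{prop}) with $i=1$. By (\ref{iter}), Leibniz's rule and induction on $a$, we get $\partial^{(a)}\psi=0$ for $1\le a\le j-2$. So $\psi$ is a $P$-th power, where $P$ is the least power of $p$ with $P\ge j-1$. If $j=q$, then $P=q$ and we are done.

If $j<q$, apply $\partial^{(1)}$ to (\ref{prop}) with $i=j-1$. This gives $j\Wr_j=0$, so $p\mid j$. Hence $P\ne j-1$, and so $P\ge j$, which proves the first assertion. Now $\partial^{(a)}\psi=0$ for $0<a<j$, and applying $\partial^{(a)}$ to (\ref{prop}) with $i=j-a$ gives $\binom ja\Wr_j=0$. All these binomial coefficients are thus divisible by $p$, so $j$ is a power of $p$.

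{\em Step 2.} The pull-back of the diagonal of $\mathbb P^1\times\mathbb P^1$ by $(\psi,\psi'f)$ has degree $\deg\psi+q\deg\psi'$. The ramification indices of $\psi'f$ are at least $q\ge j$. So by (\ref{agree}) and Step 1, each point of $\Sigma_0$ occurs in this divisor with multiplicity at least $j$. Therefore $j(n-c)\le(q+1)(2\delta-c)$, whence $jn\le2(q+1)\delta$. Our hypothesis says that $7\delta<n$, so
\begin{equation}\label{one}
7j<2q+2.
\end{equation}
In particular $j<q$.

{\em Step 3.} Since $\Wr_i=0$ for $i<j$, the function $\Wr_j$ defines a non-zero rational section of $\Omega_X^{\otimes(j+1)}\otimes f^*\Theta_{X'}^{\otimes2}$. It is regular off $\Sigma_0$. At $z\in\Sigma_0$ take an adapted basis. Then $\rho_1^\lambda$ and $\rho_j^\lambda$ have orders $-2$ and $-j-1$, the function $\rho_j^\mu$ is regular, and $\rho_1^\mu=\psi\rho_1^\lambda$ has order at least $j-2$. So $\Wr_j$ has at most a triple pole. Comparing degrees,
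$$(2q-j-1)(2g-2)\le3n<\tfrac72(q-1)(g-1),$$
that is,
\begin{equation}\label{two}
q+3<4j.
\end{equation}

From (\ref{one}) and (\ref{two}) we get $7j<8j-4$. So $j>4$, and $j$ is a power of $p$. The same inequalities now give $3j<q<4j$. This is absurd, because $j$ divides $q$. $\Box$

\medskip

Let $\fo$ be a discrete valuation ring finite and flat over $\Zp$, with uniformizer $\varpi$. Call a deformation over $\fo$ {\em primitive} if $R\to\fo$ is surjective. This is automatic if $\fo=\Zp$. In general it means that the induced form $\lambda:V\to\varpi\fo/\varpi^2\fo\simeq k$ is non-zero. Equivalently, the differential $\eta=\eta_\lambda$, which is the reduction of $\varpi^{-1}d\tilde f$, is non-zero.

Let $\Aut(\cX/\Zp)$ be the group of automorphisms of $\cX$ as a scheme over $\Zp$. Each of them is semilinear with respect to an automorphism of $\fo=H^0(\cX,\cO_\cX)$.

\begin{proposition}\label{lift}
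Assume $n<\frac76(q-1)(g-1)$, and let $\cD=(\cX\leftarrow\cZ\to\cX')$ be a primitive deformation over $\fo$.
\begin{enumerate}
\item[(i)] Every $u\in\Aut(X)$ which commutes with $\varphi$ and preserves $\Sigma$ lifts to a semilinear automorphism of $\cD$.
\item[(ii)] The reduction map $\Aut(\cX/\Zp)\to\Aut(X)$ is injective.
\end{enumerate}
\end{proposition}

{\bf Proof.} $(i)$ The ring $R$ has principal maximal ideal and surjects onto $\fo$. Hence $R=\fo$ and $\cD$ is universal. Since $f^*k(X')=k(X)^q$, there is $u'\in\Aut(X')$ with $u'f=fu$. As $u$ commutes with $\varphi$, also $f'u'=uf'$. So $(u,u')$ is an automorphism of the Frobenius diagram. Composing it with the identification of the closed fibre of $\cD$ gives another universal deformation. This is isomorphic to $\cD\otimes_\sigma\fo$ for an automorphism $\sigma$ of $\fo$, which is the claim.

$(ii)$ Linear automorphisms are determined by their reduction, because $H^0(\Theta_X)=0$. So we may assume $\fo\ne\Zp$, and then $\fo/\varpi^2=k[\varepsilon]$. Suppose that $\cX$ is a trivial deformation modulo $\varpi^2$. Then $f'$ has a global lifting modulo $\varpi^2$. By (\ref{poles}), it differs from $\tilde f'$ by a section of $f'^*\Theta_X(f(\Sigma))$. This bundle has degree $n-q(2g-2)<0$. So $\tilde f'$ has no poles, contrary to Lemma \ref{span}.

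It follows that the classifying map $\kappa$ from the deformation ring of $X$ to $\fo$ is surjective. If a $\sigma$-semilinear automorphism of $\cX$ is trivial on $X$, then $\sigma\kappa=\kappa$. Hence $\sigma=1$, and we are in the linear case. $\Box$

\subsection{Counting fixed points}

\begin{lemma}\label{weil}
There is an absolute constant $C$ with the following property. If $\Sigma=\Fix(\varphi)$, $\delta\ge0$ and $g\ge Cq^4$, then $n<\frac76(q-1)(g-1)$ and every automorphism of $X$ commutes with $\varphi$.
\end{lemma}

{\bf Proof.} By Weil, the form $\langle\alpha,\beta\rangle=\mathrm{Tr}(\alpha\beta^\dagger)/2g$ on $\mathrm{End}(\mathrm{Jac}\,X)\otimes\R$ is positive definite, where $\dagger$ is the Rosati involution. The elements of $G=\Aut(X)$ and $\Phi=\varphi_*/q$ satisfy $\alpha^\dagger=\alpha^{-1}$. For each $u\in G$ there is a unique $u_1\in G$ with $\varphi u=u_1\varphi$, and $u\mapsto u_1$ is an automorphism of $G$. Intersecting the graphs of $u\varphi^d$ with the diagonal, the Lefschetz formula gives
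\begin{equation}\label{lef}
\langle u\Phi^{d},1\rangle\le\frac{q^{|d|}}g\quad\big((u,d)\ne(1,0)\big),\qquad
\langle\Phi^d,1\rangle\le\frac{q^d}g-\frac n{2gq^d}\quad(d\ge1).
\end{equation}
Here negative $d$ is reduced to positive $d$ by applying $\dagger$.

Fix non-negative numbers $a_i$, zero for $|i|>m$, with $a_0=1$. Put
$$v=\sum a_i\Phi^i,\qquad S=\sum a_i^2,\qquad T=(q-1)\sum_{i<j}a_ia_jq^{i-j}.$$
The implied constants below depend only on the $a_i$. If $n\ge\beta(q-1)(g-1)$ with $\beta\in\{1,\frac76\}$, then (\ref{lef}) gives
\begin{equation}\label{dv}
0\le\langle v,v\rangle\le S-\beta T+O(q^{2m}/g).
\end{equation}

Suppose that $u\in G$ does not commute with $\varphi$. Then $u\varphi u^{-1}=c\varphi$ with $1\ne c\in G$. Put $\Psi=u\Phi u^{-1}=c\Phi$ and $w=\Psi+\Psi^{-1}$. By (\ref{lef}),
$$\langle w,w\rangle\le2+O(q^2/g),\qquad\langle1,w\rangle=2\langle\Phi,1\rangle\le-(1-1/q)+O(q/g),$$
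and $\langle\Phi^i,w\rangle\le 2q^{|i|+1}/g$ for all $i$. The Cauchy-Schwarz inequality for $v,w$, and (\ref{dv}) with $\beta=1$, give
\begin{equation}\label{cs}
(1-1/q)^2\le2(S-T)+O(q^{2m}/g).
\end{equation}
It thus suffices to choose the $a_i$ so that $S<\frac76T$ and $2(S-T)<(1-1/q)^2$, with room for the error terms.

Take $m=2$ and $(a_i)=(\frac12,\frac{\sqrt3}2,1,\frac{\sqrt3}2,\frac12)$. Then $S=3$, and $T\to\frac32\sqrt3$ as $q\to\infty$. Since $3<\frac74\sqrt3$ and $6-3\sqrt3<1$, this proves the lemma for all $q$ beyond an absolute bound.

For the finitely many other $q$, take $m=50$ and $a_i=1-|i|/m$ for $|i|\le m$. Then $S\ge1$ and
$$S-T=\frac12\sum_{d\ge1}\frac{q-1}{q^d}\sum_i(a_i-a_{i+d})^2\le\frac1m\sum_{d\ge1}\frac{(q-1)d^2}{q^d}\le\frac6{50}.$$
Both strict inequalities hold, and it only remains to enlarge $C$. $\Box$

\section{Congruence relations on Shimura curves}\label{CR}

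Let $\Gamma$, $\fp$, $q$, $\fo$ and $\iota$ be as in Section 1. The scheme of isomorphisms between two smooth proper curves of genus at least $2$ over $\fo$ is finite and unramified \cite[Theorem 1.11]{DM}, and $\fo$ is strictly henselian. So every isomorphism between their base changes along $\iota$ is defined over $\fo$. This gives the uniqueness of $\cX_\Gamma$. We now construct it, together with its Hecke correspondence.

We use strong approximation freely \cite{Vi}. We also use that the commensurator of $\Gamma$ is $B_+^\times/F^\times$, where $B_+^\times$ is the group of elements of totally positive norm, and that the invariant trace field of $\Gamma$ is $\tau(F)$ \cite{MR}.

The group $\cO^1(\fn)$ fixes a single point $v$ of the Bruhat-Tits tree at $\fp$, which is a vertex. It has finite index in $\Gamma$, so $\Gamma$ fixes $v$ too. We may make $\fn$ as divisible as we wish away from $\fp$, and we assume that it is divisible by an odd rational prime. Let $K_1\subset\hat\cO^\times$ be the intersection of the finitely many $\Gamma$-conjugates of the principal congruence subgroup of level $\fn$.

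By Chevalley's theorem \cite{Ch}, there is an open subgroup $J\subset\hat\cO_F^\times$ containing $\cO_{F,\fp}^\times$ such that $J\cap\cO_F^\times\subseteq(K_1\cap\cO_F^\times)^2$. Put
$$K=K_1\cap\nrd^{-1}(J)=K^\fp\times\GL_2(\cO_{F,\fp}).$$
Then $\Gamma$ normalizes $K$. By the choice of $J$, an element of $B^\times$ lying in a conjugate of $K$ is a scalar times an element of norm $1$ of that conjugate. These elements of norm $1$ are congruent to $1$ modulo an odd prime, so they form a torsion-free subgroup of $\PSL_2(\R)$.

Let $v'$ be a neighbour of $v$, and let $K'$ be the corresponding conjugate of $K$ at $\fp$. Write $M_K$ for the canonical model over $F$ of the Shimura curve of level $K$. We need two facts.

\begin{theorem}\label{models}
\begin{enumerate}
\item[(i)] (Carayol \cite{Ca}, Jarvis \cite[\S10]{Ja}; Buzzard \cite{Bu} for $F=\Q$) For $K^\fp$ small enough, $M_K\leftarrow M_{K\cap K'}\to M_{K'}$ extends to a diagram of flat proper curves over $\cO_{F,\fp}$. The outer curves are smooth and the middle one is regular. Its geometric special fibre is the union of two smooth curves, crossing transversally at the supersingular points. On the first of them the left arrow is an isomorphism and the right arrow is purely inseparable of degree $q$. On the second the roles are exchanged.
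\item[(ii)] (Doi-Naganuma \cite{DN}; see \cite[\S3.1]{YZZ}) For a real embedding $\tau_2$ of $F$, the curve $M_K\otimes_{\tau_2}\C$ is the Shimura curve of level $K$ for the algebra $B_2$ which agrees with $B$ at the finite places and is split at $\tau_2$ and at no other real place.
\end{enumerate}
\end{theorem}

Let $\Lambda_1\subset\PSL_2(\R)$ be the image of the elements of $B$ of norm $1$ lying in $K^\fp\times B_\fp^\times$. Put $\Lambda=\Gamma\Lambda_1$, and let $Q$ be the finite group $\Lambda/\Lambda_1$. Both $\Lambda$ and $\Lambda_1$ are dense in $\PSL_2(\R)$, and both act on the tree with the edge $vv'$ as a fundamental domain. The stabilizer of $v$ in $\Lambda$ is $\Gamma$. If $\Gamma'$ is the stabilizer of $v'$, then $\Gamma$ and $\Gamma'$ generate $\Lambda$. Consider the diagram
\begin{equation}\label{hecke}
\Gamma\backslash\cH\longleftarrow(\Gamma\cap\Gamma')\backslash\cH\longrightarrow\Gamma'\backslash\cH ,
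\end{equation}
whose arrows have degree $q+1$. It is the quotient by $Q$ of the analogous diagram for $\Lambda_1$, and $Q$ acts faithfully on each of the three curves of the latter.

The diagram for $\Lambda_1$ has unramified arrows, and it is a connected component of $M_K\leftarrow M_{K\cap K'}\to M_{K'}$ over $\C$. By Theorem \ref{models} $(i)$ it has a model $\cD_1=(\cX_1\leftarrow\cZ_1\to\cX_1')$ over $\fo$ which deforms a Frobenius diagram. Since $\cZ_1$ is regular, the constant term of $h$ in (\ref{node}) is non-zero modulo $\varpi^2$. So the differential $\eta_1$ of $\cD_1$ is non-zero.

\begin{proposition}\label{quot}
Assume $g(X_\Gamma)\ge2$. Let $\cX=\cX_1/Q$ and $\cX'=\cX_1'/Q$, and let $\cZ$ be the reduced image of $\cZ_1$ in $\cX\times\cX'$. Then $\cD=(\cX\leftarrow\cZ\to\cX')$ is a primitive deformation of a Frobenius diagram with $\Sigma=\Fix(\varphi)$ and $\delta\ge0$. The normalization of $\cD\otimes_\iota\C$ is (\ref{hecke}).
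\end{proposition}

{\bf Proof.} The quotient of a smooth curve over $\fo$ by a finite group is smooth \cite[Notes on Chapters 8 and 10]{KM}. The group $Q$ acts faithfully on the special fibres $X_1$ and $X_1'$, since their genus is at least $2$. Comparing degrees, the special fibres of $\cX$ and $\cX'$ are $X=X_1/Q$ and $X'=X_1'/Q$.

As $Q$ preserves the image of $\cZ_1$ in $\cX_1\times\cX'_1$, it commutes with the two inseparable maps. These descend to purely inseparable maps $f,f'$ of degree $q$. Let $\Pi,\Pi'\subset X\times X'$ be their graphs. The push-forward of the cycle $\cZ_1$ is $d\cZ$, where $|Q|$ divides $d$, and it specializes to $|Q|(\Pi+\Pi')$. So $d=|Q|$, and the Cartier divisor $\cZ$ has special fibre $\Pi+\Pi'$. This proves that $\cD$ is a deformation as stated and that its normalization is (\ref{hecke}).

The quotient maps are \'etale at the generic points of the special fibres. Hence $\eta$ pulls back to $\eta_1\ne0$, and $\cD$ is primitive. Finally, the fibres of $\cZ$ have arithmetic genus $2g-1+n$, while the middle curve of (\ref{hecke}) has genus at least $(q+1)(g-1)+1$. Thus $\delta\ge0$. $\Box$

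\begin{lemma}\label{modular}
Let $s$ be an automorphism of $\cD$ over $\Zp$, or of its normalized generic fibre, which is semilinear with respect to $\sigma$. Then $\sigma\in I_\fp$. If $\sigma=1$, then $s$ acts on $X_\Gamma$ through $B_\Gamma$.
\end{lemma}

{\bf Proof.} After replacing $s$ by its inverse if necessary, it gives an isomorphism $a$ from (\ref{hecke}) to the normalization of $\cD\otimes_{\iota\sigma}\C$. For a geometric point $x$ of the generic fibre of $\cX$ or $\cX'$, let $e(x)$ be the order of the stabilizer in $Q$ of a point above $x$. Let $z$ be a point of the normalized middle curve, with images $x$ and $x'$. The arrows of $\cD_1$ are unramified in characteristic $0$, so $e(x)/e(x')$ is the ratio of the ramification indices of the two arrows at $z$. This ratio is preserved by $a$.

Hence the function $e(a(x))/e(x)$ takes the same value at $x$ and at $x'$. Its pull-back to $\cH$ is then invariant under $\Gamma$ and $\Gamma'$, and so under $\Lambda$. It equals $1$ outside a discrete set, and the orbits of $\Lambda$ are dense. So it is identically $1$.

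Let $\Gamma_2$ be the group of all liftings of elements of $Q$ to the universal cover $\cH$ of $\cX_1\otimes_{\iota\sigma}\C$. We have shown that $a:\Gamma\backslash\cH\to\Gamma_2\backslash\cH$ is an isomorphism of orbifolds. It is therefore induced by an element of $\PSL_2(\R)$ conjugating $\Gamma$ to $\Gamma_2$. If $\sigma=1$, then $\Gamma_2=\Gamma$ and $a\in B_\Gamma$.

In general, Theorem \ref{models} $(ii)$ shows that $\Gamma_2$ is arithmetic with invariant trace field $\iota\sigma(F)$. (The groups uniformizing $M_K\otimes_{\iota\sigma}\C$ are torsion-free, for the same reason as for $B$.) So $\iota\sigma(F)=\iota(F)$, that is, $\sigma(F)=F$. Since $\sigma$ preserves the maximal ideal of $\fo$ and is trivial on $k$, it belongs to $I_\fp$. $\Box$

\subsection{Proof of Theorem \ref{general}}

We have $\cX=\cX_\Gamma$. By Proposition \ref{quot} and Lemma \ref{weil}, Proposition \ref{lift} applies to every automorphism of $X_{\Gamma,\fp}$. Hence $\Aut(\cX/\Zp)\to\Aut(X_{\Gamma,\fp})$ is bijective, and every element of $\Aut(\cX/\Zp)$ extends to $\cD$.

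Let this group act on $\fo$. The kernel is $\Aut(X_\Gamma)$, which is $B_\Gamma$ by Lemma \ref{modular}. The image consists of those $\sigma\in\Aut(\fo/\Zp)$ with $\cX\otimes_\sigma\fo\simeq\cX$. They all lie in $I_\fp$ by the same lemma, so the image is $I_\fp(\Gamma)$. If $\fp$ is unramified, then $\fo=\Zp$ and the image is trivial. $\Box$

\subsection{Proof of Theorem \ref{counter}}

We use the following data.
\begin{itemize}
\item For $(i)$ with $p$ odd, $F$ is the subfield of degree $p$ of $\Q(\zeta_{p^2})$, and $B$ is unramified at all finite places.
\item For $(i)$ with $p=2$, $F=\Q(\sqrt2)$, and the only finite place ramified in $B$ is $(3)$.
\item For $(ii)$, $p=7$, $F=\Q(\cos\frac{2\pi}7)$, and $B$ is unramified at all finite places.
\end{itemize}
In each case $p$ is totally ramified in $F$. So $q=p$, and $I_\fp=\mathrm{Gal}(F/\Q)=\langle\sigma\rangle$ has order $p$, $2$ and $3$ respectively. Moreover $\sigma$ preserves the set of finite places ramified in $B$.

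Let $\fn$ be generated by a sufficiently divisible rational integer prime to $p$, and let $K$ be attached to $\cO^1(\fn)$ as above. Let $\mathcal S$ be the set of isomorphism classes of the curves $\cX_\Gamma$ with $\Gamma=\cO'^1(\fn)$, where $\cO'$ runs over all maximal orders of $B$. These are the components of the smooth model of $M_K$ over $\fo$. For $\tau_2=\tau\sigma$ we have $B_2\otimes_\sigma F\simeq B$, and $\sigma(\fn)=\fn$. So by Theorem \ref{models} $(ii)$, the same Riemann surfaces occur as components of $M_K\otimes_{\tau\sigma}\C$ and of $M_K\otimes_\tau\C$. Thus twisting by $\sigma$ permutes $\mathcal S$.

The group $\cO'^1(\fn)$ determines $\cO'$. Indeed, at each prime split in $B$, its fixed set in the tree is bounded and has the vertex of $\cO'$ as its centre. These groups are torsion-free, so two of them give isomorphic curves exactly when they are conjugate in $\PSL_2(\R)$, and a conjugating element lies in the commensurator. Therefore $\mathcal S$ is in bijection with the set of maximal orders up to conjugation by $B_+^\times$. By strong approximation, this set is in bijection with a quotient of the narrow class group of $F$ which is killed by $2$.

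So $|\mathcal S|$ is a power of $2$, and it is $1$ for $F=\Q(\sqrt2)$. In every case $\sigma$ has a fixed point in $\mathcal S$, and for the corresponding $\Gamma$ we have $I_\fp(\Gamma)=I_\fp$. The genus tends to infinity with $\fn$, so Theorem \ref{general} gives $[\Aut(X_{\Gamma,\fp}):B_\Gamma]=|I_\fp|$ for large $\fn$. This proves $(i)$.

In case $(ii)$, $\Gamma$ is a torsion-free normal subgroup of $\cO'^1(1)$, which is the $(2,3,7)$ triangle group \cite{Sh}. Hence $|B_\Gamma|=84(g-1)$, and $|I_\fp|=3$. $\Box$

\section{Complex multiplication and supersingular points on $X_0(D,N)$}\label{CM}

Write $W=W_0(D,N)$. In this section $\nu>0$ is arbitrary and implied constants depend only on $\nu$. Recall from \cite{Ogg} that
\begin{equation}\label{genus}
g(X_0(D,N))=1+\frac1{12}\prod_{\ell\mid D}(\ell-1)\prod_{\ell\mid N}(\ell+1)-\frac{e_2}4-\frac{e_3}3,
\end{equation}
where $e_i\le2^r\ll(DN)^\nu$ is the number of elliptic points of order $i$.

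By Eichler's theory \cite{Vi}, an imaginary quadratic order of class number $h$ has at most $2^{r+1}h$ optimal embeddings in $\cO_N$, up to conjugation by $\Gamma_0(D,N)$. We also have $h\ll|d|^{1/2+\nu}$, where $d$ is the discriminant. Hence the number of $\Gamma_0(D,N)$-conjugacy classes of elements of $\cO_N$ with a given characteristic polynomial, of discriminant $d<0$, is
\begin{equation}\label{classes}
\ll(DN)^\nu|d|^{1/2+\nu}.
\end{equation}
The fixed points of $\omega_m\ne1$ come from elements of norm $m$ and trace divisible by $m$, so there are $\ll(DN)^{1/2+\nu}$ of them. By (\ref{genus}) and the Riemann-Hurwitz formula,
\begin{equation}\label{star}
g^*:=g(X_0(D,N)/W)\gg(DN)^{1-\nu}\qquad\text{for large }DN.
\end{equation}

For $U\subseteq W$, let $\Gamma_U$ be the preimage of $U$ in the normalizer of $\Gamma_0(D,N)$. We have
\begin{equation}\label{norm}
B_{\Gamma_U}=W/U.
\end{equation}
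Indeed, the fixed set of $\Gamma_U$ in the tree at $\ell\nmid D$ is the vertex of $\cO_N$ if $\ell\nmid N$, and is the edge of $\cO_N$ or its midpoint if $\ell\mid N$. The normalizer of $\Gamma_U$ lies in $B_+^\times/\Q^\times$ and preserves these sets, so it normalizes $\cO_N$. The other inclusion holds because $W$ is abelian.

Let $p\nmid DN$. For the curves of this section the congruence relation takes the following classical form (\cite[Theorem 4.7]{Bu}; for the passage to coarse moduli compare \cite[VI.6]{DR}). Let $f$ be the $p$-th power Frobenius of $M_0(D,N)_p$, and let $S$ be the set of supersingular points. They are all rational over $\F_{p^2}$. The fibre $M_0(D,Np)_p$ consists of two copies of $M_0(D,N)_p$, exchanged by $\omega_p$, with $z\in S$ glued transversally to $f(z)$. The two degeneracy maps restrict to $(1,f)$ on one copy and to $(f,1)$ on the other.

For $\Gamma=\Gamma_U$, the diagram (\ref{hecke}) is the Hecke correspondence $T_p$ on $X_0(D,N)/U$. In Proposition \ref{quot} we then have $X=X'=M_0(D,N)_p/U$ and $f'=f$, so $\Fix(\varphi)$ is the set of points over $\F_{p^2}$.

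\begin{lemma}\label{count}
Let $p\nmid DN$ with $p\le DN$, and assume that $Y=M_0(D,N)_p/U$ has genus $g\ge2$. Then
$$0\le|Y(\F_{p^2})|-(p-1)(g-1)\ll(DN)^\nu\big(p\sqrt{DN}+p^2\big).$$
\end{lemma}

{\bf Proof.} The middle term is $\delta$, which is non-negative by Proposition \ref{quot}. Let $\Delta$ be the diagonal and $T'=T_p\circ T_p-(p+1)\Delta$. Modulo $p$, this cycle is the sum of the graph of $\varphi$, its transpose and $(p-1)\Delta$. Since $\Delta^2=2-2g$, we get $T'\cdot\Delta=2\delta$.

We compute this number over $\C$. The preimage of $T'$ in $\cH\times\cH$ is the union of the graphs of the products of an element of $\Gamma_U$ and an element of norm $p^2$ of $\cO_N\setminus p\cO_N$. Such a product is represented by a non-scalar $\gamma\in\cO_N$ of norm $mp^2$, where $m\mid DN$. At each $\ell\mid m$, the element $\gamma$ lies in the radical of $\cO_N\otimes\Z_\ell$. So its trace is $mt$ with $t\in\Z$.

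The graph of $\gamma$ meets the diagonal only if $\gamma$ is elliptic, and then once and transversally. By the projection formula, $T'\cdot\Delta$ is the sum, over the $\Gamma_U$-conjugacy classes of such elliptic elements, of the inverse of the order of the centralizer in $\Gamma_U$. So it is at most the number of classes. Ellipticity means $|t|<2p/\sqrt m$. By (\ref{classes}),
$$2\delta\ll\sum_{m\mid DN}\Big(1+\frac{4p}{\sqrt m}\Big)(DN)^\nu(mp^2)^{1/2+\nu},$$
which gives the claim after renaming $\nu$. $\Box$

\begin{proposition}\label{ss}
For all but finitely many triples $(D,N,p)$ with $p\nmid DN$, the stabilizer of $S$ in $\Aut(M_0(D,N)_p)$ is $W$, and $W$ acts faithfully on $S$.
\end{proposition}

{\bf Proof.} Let $X=M_0(D,N)_p$ and let $g$ be its genus. Clearly $W$ preserves $S$. Recall that a non-trivial automorphism of $X$ has at most $2g+2$ fixed points. It suffices to treat two cases.

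{\em Case 1: $DN$ exceeds an absolute bound, and $p$ is arbitrary.} The genus of $X_0(D,Np)$ is $2g-1+|S|$, so (\ref{genus}) gives
\begin{equation}\label{sizeS}
0\le|S|-(p-1)(g-1)\le(p+1)\Big(\frac{e_2}4+\frac{e_3}3\Big).
\end{equation}
Thus $|S|<\frac76(p-1)(g-1)$ for large $DN$, uniformly in $p$.

Let $p\ge5$. Then $|S|>2g+2$, so an automorphism is determined by its restriction to $S$. Suppose that $u$ preserves $S$, and write $\varphi u=u_1\varphi$. As $\varphi$ is the identity on $S$, we get $u_1=u$. Apply Proposition \ref{lift} with $\Sigma=S$, $\fo=\Zp$ and $\cZ=M_0(D,Np)\otimes\Zp$. It shows that $u$ lifts to the diagram, and so $u\in W$ by Lemma \ref{modular}.

For $p=2,3$, Theorem \ref{general} gives $\Aut(X)=W$. The graph of $\omega_m\neq1$ has the same intersection number with the diagonal as in characteristic $0$. So $\omega_m$ has $\ll(DN)^{1/2+\nu}$ fixed points on $X$, which is fewer than $|S|$.

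{\em Case 2: $(D,N)$ is fixed, of any genus, and $p$ is large.} Write $X=X_1/Q$ as in Section \ref{CR}, with $\fn$ fixed. Then $|Q|$ and the genus $g_1$ of $X_1$ do not depend on $p$. For large $p$, the set $E\subset X$ of branch points and their ramification indices $e(x)\in\{2,3\}$ are obtained by reduction from the elliptic points. Put $e(x)=1$ for $x\notin E$.

The generic fibre of $\cZ_1$ is an unramified cover of degree $p+1$ of that of $\cX_1$. So the preimage $S_1$ of $S$ has exactly $(p-1)(g_1-1)$ points. In particular $|S|\to\infty$ with $p$, which gives the faithfulness. Also $\delta=0$ for $\cD_1$, so $\eta_1$ has divisor $-2S_1$.

Identify $f^*\Theta_{X_1'}$ with $\Theta_{X_1}^{\otimes p}$. The differential $\eta_1$ is $Q$-invariant, so it descends to a rational section $\eta$ of $\Omega_X^{\otimes(1-p)}$, with
\begin{equation}\label{orders}
\mathrm{ord}_x\,\eta=\frac{(p-1)(e(x)-1)-2\chi_S(x)}{e(x)}.
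\end{equation}
Here $\chi_S$ is the characteristic function of $S$. By (\ref{rho}), at a point of $S\setminus E$ with local parameter $x$ we have $\eta\in(cx^{-2}+k[[x]])(dx)^{1-p}$ with $c\ne0$.

Suppose that $u$ preserves $S$, and put $\psi=u^*\eta/\eta$. Its divisor is supported on $E\cup u^{-1}E$, and $d\psi$ vanishes at all other points of $S$. So $d\psi/\psi$ has at most $2|E|$ poles, all simple, and at least $|S|-2|E|$ zeros. For large $p$ it must vanish, and $\psi$ is a $p$-th power. By (\ref{orders}), the orders of $\psi$ are less than $p$ in absolute value. Hence $\psi$ is constant, and (\ref{orders}) shows that $u$ preserves the function $e$.

The curve $X_0(D,N)$, marked with its elliptic points and their orders, is stable. Its automorphism scheme is therefore finite and \'etale outside a finite set of primes. So for large $p$, $u$ is the reduction of an automorphism of the orbifold $\Gamma_0(D,N)\backslash\cH$, that is, of an element of $W$. $\Box$

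\subsection{Proof of Theorem \ref{main}}

$(i)$ For $p=2,3$ this follows from Theorem \ref{general}, (\ref{star}) and (\ref{norm}). Let $5\le p\le(DN)^{1-\epsilon}$, and take $2\nu<\min(\epsilon,\frac12)$. Let $Y=M_0(D,N)_p/U$ have genus $g$. By Lemma \ref{count} and (\ref{star}),
$$\frac{\delta}{(p-1)(g-1)}\ll(DN)^{2\nu}\big((DN)^{-1/2}+(DN)^{-\epsilon}\big),$$
which is less than $\frac16$ for large $DN$. Let $G=\Aut(Y)$, and let $G_0$ be the subgroup of elements commuting with $\varphi$. Proposition \ref{lift}, Lemma \ref{modular} and (\ref{norm}) show that $G_0=W/U$. This holds for every $U$.

It remains to prove that $d=[G:G_0]$ is $1$. The curve $Y/G$ is defined over $\F_{p^2}$, and
$$|(Y/G)(\F_{p^2})|=\frac1{|G|}\sum_{c\in G}|\Fix(c\varphi)|.$$
Among the maps $c\varphi$ are the $d$ distinct conjugates of $\varphi$ under $G$. Each of them has at least $(p-1)(g-1)$ fixed points. Put $\gamma=(g-1)/|G_0|$. By Riemann-Hurwitz, $\gamma\ge g^*-1$ and $g(Y/G)\le1+\gamma/d$. The Weil bound now gives
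$$(p-1)\gamma\le|(Y/G)(\F_{p^2})|\le(p+1)^2+2p\gamma/d.$$
If $d\ge3$, then $\gamma\le3(p+1)^2/(p-3)\le11p$. This contradicts (\ref{star}) for large $DN$.

If $d=2$, then $G_0$ is normal in $G$, and $G/G_0$ acts faithfully on $Y/G_0=M_0(D,N)_p/W$. Frobenius acts trivially on the group $G/G_0$ of order $2$. So $M_0(D,N)_p/W$ has a non-trivial automorphism commuting with $\varphi$. This contradicts what we proved above for $U=W$.

$(ii)$ This is contained in Proposition \ref{ss}.

$(iii)$ For all but finitely many $(D,N)$, Proposition \ref{ss} applies to $(D,N/p,p)$ for every $p\mid N$. Let $u\in\Aut(M_0(D,N)_p)$. Composing with $\omega_p$ if necessary, we may assume that $u$ preserves both components. On each of them it preserves $S$, so it acts there by an element of $W_0(D,N/p)$. Composing with some $\omega_m$, $m\mid N/p$, we may assume that $u$ is trivial on the first component. On the second it then fixes $S$ pointwise, so it is trivial. The same description shows that $W_0(D,N)$ acts faithfully.

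$(iv)$ Let $X=M_0(D,N)_p$ and $\cX=M_0(D,N)\otimes\Zp/p^2$. By (\ref{sizeS}), the diagram with $\Sigma=S$ has $\delta=0$. The differential of the deformation given by $M_0(D,Np)$ is a non-zero section of a bundle of degree $0$, by Lemma \ref{span}. So it has no zeros. By (\ref{poles}), the lifting $\tilde f:\cX\setminus S\to\cX$ then has a simple pole at every point of $S$.

Let $\tilde u$ be an automorphism of $\cX$, let $u'$ be its reduction, and let $u\in\Aut(X)$ satisfy $u'f=fu$. Since $df=0$, the composite of $\tilde f$ with a local lifting of $u$ does not depend on that lifting. So $\tilde u^{-1}\tilde fu$ is a well-defined lifting of $f$, with simple poles exactly along $u^{-1}S$. It differs from $\tilde f$ by a section of $f^*\Theta_X(S+u^{-1}S)$, which has degree $2-2g<0$. Hence the two liftings coincide, and $u^{-1}S=S$. Then $u'$ preserves $S$ too, so $u'\in W$ by $(ii)$. Finally, $u'$ determines $\tilde u$ because $H^0(\Theta_X)=0$. $\Box$

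\subsection{A numerical example}\label{example}

The curve $X_0(26,1)$ has genus $2$ and, by \cite{GR}, the equation
$$y^2=P(x)=-2x^6+19x^4-24x^2-169,$$
which has good reduction outside $2$ and $13$. By Theorem \ref{known} $(i)$, its Atkin-Lehner group consists of the four maps $(\pm x,\pm y)$. Let $p$ be a prime factor of $169\cdot19^3+2\cdot24^3=1186819$. Then $p\ne2,3,13,19$, and $c=-24/19\in\F_p$ satisfies $2c^3=169$. Hence $x^6P(c/x)=c^3P(x)$ over $\F_p$, and
$$(x,y)\longmapsto(c/x,\ c^{3/2}y/x^3)$$
is an exceptional automorphism of $M_0(26,1)_p$. So $\Aut(M_0(D,N)_p)=W_0(D,N)$ cannot hold for all curves of genus at least $2$ and all good primes.

\begin{thebibliography}{MPSS}

\bibitem[Ad]{Ad} A. Adler, The Mathieu group $M_{11}$ and the modular curve $X(11)$, {\em Proc. London Math. Soc.} {\bf 74} (1997).

\bibitem[BCG]{BCG} P. Bending, A. Camina, R. Guralnick, Automorphisms of the modular curve, in {\em Progress in Galois theory}, Springer, 2005.

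\bibitem[Bu]{Bu} K. Buzzard, Integral models of certain Shimura curves, {\em Duke Math. J.} {\bf 87} (1997).

\bibitem[Ca]{Ca} H. Carayol, Sur la mauvaise r\'eduction des courbes de Shimura, {\em Compositio Math.} {\bf 59} (1986).

\bibitem[Ch]{Ch} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, {\em J. Math. Soc. Japan} {\bf 3} (1951).

\bibitem[DM]{DM} P. Deligne, D. Mumford, The irreducibility of the space of curves of given genus, {\em Publ. Math. IH\'ES} {\bf 36} (1969).

\bibitem[DR]{DR} P. Deligne, M. Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. {\bf 349}, 1973.

\bibitem[DN]{DN} K. Doi, H. Naganuma, On the algebraic curves uniformized by arithmetical automorphic functions, {\em Ann. of Math.} {\bf 86} (1967).

\bibitem[DLM1]{DLM1} V. Dose, G. Lido, P. Mercuri, Automorphisms of Cartan modular curves of prime and composite level, {\em Algebra Number Theory} {\bf 16} (2022).

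\bibitem[DLM2]{DLM2} V. Dose, G. Lido, P. Mercuri, Automorphisms of general modular curves, arXiv:2610.08998.

\bibitem[DV]{DV} V. G. Drinfeld, S. G. Vl\u adu\c t, The number of points of an algebraic curve, {\em Funct. Anal. Appl.} {\bf 17} (1983).

\bibitem[GR]{GR} J. Gonz\'alez, V. Rotger, Equations of Shimura curves of genus two, {\em Int. Math. Res. Not.} (2004).

\bibitem[Ih1]{Ih1} Y. Ihara, On the differentials associated to congruence relations and the Schwarzian equations defining uniformizations, {\em J. Fac. Sci. Univ. Tokyo} {\bf 21} (1974).

\bibitem[Ih2]{Ih2} Y. Ihara, Congruence relations and Shimura curves, Proc. Sympos. Pure Math. {\bf 33}, Part 2, 1979.

\bibitem[Ih3]{Ih3} Y. Ihara, Lifting curves over finite fields together with the characteristic correspondence $\Pi+\Pi'$, {\em J. Algebra} {\bf 75} (1982).

\bibitem[Ja]{Ja} F. Jarvis, Mazur's principle for totally real fields of odd degree, {\em Compositio Math.} {\bf 116} (1999).

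\bibitem[KM]{KM} N. Katz, B. Mazur, {\em Arithmetic moduli of elliptic curves}, Princeton Univ. Press, 1985.

\bibitem[KR]{KR} A. Kontogeorgis, V. Rotger, On the non-existence of exceptional automorphisms on Shimura curves, {\em Bull. London Math. Soc.} {\bf 40} (2008); arXiv:0804.4276.

\bibitem[MR]{MR} C. Maclachlan, A. Reid, {\em The arithmetic of hyperbolic $3$-manifolds}, Springer, 2003.

\bibitem[MPSS]{MPSS} P. Mercuri, O. Padurariu, F. Saia, C. Stirpe, Point counts, automorphisms, and gonalities of Shimura curves, arXiv:2507.15992.

\bibitem[Ogg]{Ogg} A. Ogg, Real points on Shimura curves, in {\em Arithmetic and geometry I}, Birkh\"auser, 1983.

\bibitem[Ra]{Ra} M. Raynaud, Around the Mordell conjecture for function fields and a conjecture of Serge Lang, Lecture Notes in Math. {\bf 1016}, 1983.

\bibitem[Ro]{Ro} V. Rotger, On the group of automorphisms of Shimura curves and applications, {\em Compositio Math.} {\bf 132} (2002).

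\bibitem[ST]{ST} J.-P. Serre, J. Tate, Good reduction of abelian varieties, {\em Ann. of Math.} {\bf 88} (1968).

\bibitem[Sh]{Sh} G. Shimura, Construction of class fields and zeta functions of algebraic curves, {\em Ann. of Math.} {\bf 85} (1967).

\bibitem[SV]{SV} K.-O. St\"ohr, J. F. Voloch, Weierstrass points and curves over finite fields, {\em Proc. London Math. Soc.} {\bf 52} (1986).

\bibitem[Vi]{Vi} M.-F. Vign\'eras, {\em Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. {\bf 800}, 1980.

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang, W. Zhang, {\em The Gross-Zagier formula on Shimura curves}, Princeton Univ. Press, 2013.

\end{thebibliography}

\end{document}
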